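\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathrm{D}^{+}}
\newcommand{\DPLg}{\mathrm{D}^{\mathrm{b}}_{\mathrm{PL},\gamma^{\circ a}}(\cor_\V)}
\newcommand{\ol}{\overline}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\spa}{\smallskip\noindent}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\supp}{supp}
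\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}

\title{Piecewise linear $\gamma$-sheaves and Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a polyhedral cone $\gamma$ in a real vector space, Kashiwara and Schapira
proved that the constant sheaves on $\gamma$-locally closed convex polyhedra
generate the triangulated category of piecewise linear $\gamma$-sheaves. We give
a short proof of this theorem: the microlocal cut-off functor fixes
$\gamma$-sheaves, and it sends the constant sheaf on a closed convex polyhedron
$P$ to the constant sheaf on $P-\gamma$. The proof applies to every closed convex
polyhedral cone and shows that $\gamma$-closed convex polyhedra are enough.
\end{abstract}

\tableofcontents

\section*{Introduction}

In the approach of Kashiwara and Schapira~\cite{KS18}, persistent homology with
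several parameters is the study of $\gamma$-sheaves, that is, of sheaves on a
real vector space $\V$ for the topology defined by a convex cone $\gamma$. When
$\dim\V>1$, such a sheaf need not split into bars. The main theorem
of~\cite{KS21} (Th.~3.21 there) provides a replacement in the piecewise linear
(PL) case: every PL $\gamma$-sheaf is obtained, by finitely many shifts and
mapping cones, from constant sheaves on $\gamma$-locally closed convex polyhedra.
Our purpose is to give a simpler proof of this theorem.

We know of two earlier approaches. Both start from the microlocal cut-off lemma
of~\cite{KS90}, which says that the microlocal and the topological definitions of
$\gamma$-sheaves agree. Both then have to build a decomposition of $\V$ suited at
once to the sheaf $F$ and to the cone $\gamma$. The proof in~\cite{KS21} needs
hyperplanes with conormals in $\gamma^{\circ a}$ outside of which $F$ is locally
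constant. It then needs a theorem of~\cite{KS18} (recalled
as~\cite[Th.~3.17]{KS21}) to extend the constancy of $F$ from each open chamber
to a part of its boundary. Miller~\cite{Mi23} goes further and obtains, for
compactly supported sheaves, the resolutions conjectured
in~\cite[Conj.~3.20]{KS21}. He translates the problem into one on tame modules
over a poset and applies his theory of finite encodings and his syzygy
theorem~\cite{Mi20}. His method also covers subanalytic sheaves, which we do not
consider.

We observe that no such decomposition is needed. We first ignore $\gamma$ and
build $F$ from sheaves $\cor_P$, the $P$'s being the closed cells of any
hyperplane arrangement adapted to $F$. These pieces are in general not
$\gamma$-sheaves. We then apply the cut-off functor to the whole construction.
It leaves $F$ unchanged and turns $\cor_P$ into $\cor_{P-\gamma}$, which proves
the theorem. The details are in Lemmas~\ref{le:cells}, \ref{le:gen}
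and~\ref{le:mink}. Beyond basic sheaf theory and convexity, they use nothing but
the cut-off lemma, which holds for arbitrary sheaves and involves neither
polyhedra nor any finiteness. As a complement, we deduce the conjectured
resolutions in the same way.

The ingredients are classical, and our contribution is to combine them.
Lemma~\ref{le:gen} is a standard d\'evissage; see~\cite[\S\,4]{FLTZ11}
and~\cite[Th.~2.16]{KS21} for versions of it. The cut-off functor is already
applied to PL sheaves in~\cite[Prop.~3.14]{KS21}, with a view to approximation.
Lemma~\ref{le:mink} is a form of the familiar relation between convolution and
Minkowski sums; the case of a point is an example in~\cite{Gu23}. For
constructible functions, the role of the cut-off functor is played by convolution
with the indicator function of $-\gamma$; see~\cite{Sc23}
and~\cite[\S\,2]{Le21}.

\begin{remark}
We keep the terminology of~\cite{KS21}, but we invoke none of the results of that
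paper or of~\cite{KS18}. The cone $\gamma$ is assumed there to be proper and to
have non-empty interior. Here these two hypotheses only occur in
Corollary~\ref{cor:res}~(b).
\end{remark}

\section{PL geometry}

Throughout, $\V$ is a real vector space of finite dimension. By a \emph{convex
polyhedron} we mean the set of solutions of finitely many affine inequalities,
each of them strict or weak. If such a set $P$ is non-empty, one gets $\ol P$ by
making all the inequalities weak. Indeed, if $x\in P$ and $y$ satisfies the weak
inequalities, then $[x,y[\;\subset P$. Recall also that the sum of two closed
convex polyhedra is a closed convex polyhedron~\cite[Cor.~19.3.2]{Ro70}.

Let $f_1,\dots,f_l$ be affine functions on $\V$. A \emph{cell} of this family is
a non-empty set obtained by prescribing the sign ($-$, $0$ or $+$) of every
$f_i$. The cells are convex polyhedra and form a finite partition of $\V$.

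\begin{lemma}\label{le:cells}
The cells may be numbered $\sigma_1,\dots,\sigma_N$ so that each
$\ol{\sigma_r}\setminus\sigma_r$ is a union of cells $\sigma_s$ with $s<r$.
\end{lemma}

\begin{proof}
By the above description of closures, $\ol\sigma\setminus\sigma$ is a union of
cells, on each of which strictly more of the $f_i$ vanish than on $\sigma$. So it
is enough to list the cells by decreasing number of vanishing $f_i$.
\end{proof}

\section{PL sheaves}

\subsection{Review on sheaves}

We fix a field $\cor$ and use the notations of~\cite{KS90}. Thus $\Db(\cor_\V)$
and $\Dp(\cor_\V)$ are the bounded and the bounded below derived categories of
sheaves of $\cor$-vector spaces on $\V$. For $Z$ locally closed, $\cor_Z$ is the
extension by zero of the constant sheaf of rank one on $Z$, and
$F_Z=F\otimes\cor_Z$. By homotopy invariance~\cite[\S\,2.7]{KS90}, the constant
functions give an isomorphism
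\begin{equation}\label{eq:convex}
\cor\isoto\RR\Gamma(C;\cor_C)\quad
\text{for $C\subset\V$ non-empty, convex and locally closed.}
\end{equation}

\begin{definition}
An object $F$ of $\Db(\cor_\V)$ is \emph{PL} if $\V$ is a finite union of convex
polyhedra on each of which all the $H^n(F)$ are constant of finite rank.
\end{definition}

Collecting the affine functions which define these polyhedra, we get a finite
family on whose cells all the $H^n(F)$ are constant of finite rank. We call such
a family \emph{adapted} to $F$. The PL objects form a triangulated subcategory of
$\Db(\cor_\V)$: two of them have a common adapted family, and the constant
sheaves of finite rank on a cell are stable by kernels, cokernels and,
by~\eqref{eq:convex}, extensions.

\subsection{Generation by closed cells}

For a family $\mathscr G$ of objects of $\Dp(\cor_\V)$, we write
$\langle\mathscr G\rangle$ for the smallest full triangulated subcategory which
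contains $\mathscr G$ and is stable by isomorphisms. We call it the category
\emph{generated} by $\mathscr G$. As in~\cite{KS21}, we do not add direct
summands: by the octahedral axiom, its objects are the finite successive
extensions of shifts of objects of $\mathscr G$. For a triangulated endofunctor
$T$ of $\Dp(\cor_\V)$,
\begin{equation}\label{eq:formal}
F\in\langle\mathscr G\rangle\quad\text{implies}\quad
T(F)\in\langle T(\mathscr G)\rangle,
\end{equation}
because the objects $F$ satisfying the conclusion form a triangulated subcategory
containing~$\mathscr G$.

\begin{lemma}\label{le:gen}
Let $F$ be PL and let $\sigma_1,\dots,\sigma_N$ be the cells of a family adapted
to $F$. Then $F$ belongs to
$\mathscr T:=\langle\cor_{\ol{\sigma_1}},\dots,\cor_{\ol{\sigma_N}}\rangle$.
\end{lemma}

\begin{proof}
Number the cells as in Lemma~\ref{le:cells}, so that the sets
$X_r=\sigma_1\cup\dots\cup\sigma_r$ are closed. Let $G$ be a sheaf in degree $0$
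which is constant of finite rank on every cell and vanishes outside $X_r$. We
show by induction on $r$ that $G\in\mathscr T$. If $r=0$, then $G=0$. If $r>0$,
then $\sigma_r$ is open in $X_r$ and, $m$ being the rank of $G$ on $\sigma_r$,
there are exact sequences
\[
0\to\cor_{\sigma_r}\to\cor_{\ol{\sigma_r}}\to
\cor_{\ol{\sigma_r}\setminus\sigma_r}\to0,
\qquad
0\to\cor_{\sigma_r}^{\oplus m}\to G\to G_{X_{r-1}}\to0 .
\]
The induction hypothesis applies to both quotients. The first sequence thus gives
$\cor_{\sigma_r}\in\mathscr T$, and the second one gives $G\in\mathscr T$.

Taking $r=N$, we get $H^n(F)\in\mathscr T$ for all $n$. Since $F$ is bounded, the
truncation triangles show that $F\in\mathscr T$.
\end{proof}

\section{PL \texorpdfstring{$\gamma$}{gamma}-sheaves}

\subsection{Review on the \texorpdfstring{$\gamma$}{gamma}-topology}

Let $\gamma\subset\V$ be a closed convex cone with vertex at $0$. We set
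\[
\gamma^a=-\gamma,\qquad
\gamma^{\circ a}=\{\xi\in\V^*\,;\,\langle\xi,v\rangle\leq0
\text{ for all }v\in\gamma\}.
\]
An open set $U$ is \emph{$\gamma$-open} if $U+\gamma=U$. These sets are the open
sets of a topological space $\V_\gamma$, and the words \emph{$\gamma$-closed} and
\emph{$\gamma$-locally closed} refer to this space. In particular, a closed set
$S$ is $\gamma$-closed exactly when $S+\gamma^a=S$. The identity
$\varphi_\gamma\colon\V\to\V_\gamma$ is continuous, and the \emph{cut-off
functor} is the triangulated functor
\[
T=\varphi_\gamma^{-1}\,\RR\varphi_{\gamma*}\colon\Dp(\cor_\V)\to\Dp(\cor_\V).
\]
The convex sets $B+\gamma$, with $B$ an open ball centered at $x$, form a basis
of neighborhoods of $x$ in $\V_\gamma$. Hence
\begin{equation}\label{eq:stalk}
H^n(TF)_x\simeq\varinjlim_{U}H^n(U;F),
\end{equation}
where $U$ runs through the convex $\gamma$-open sets containing $x$. On stalks,
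the adjunction morphism $TF\to F$ is given by the natural maps
$H^n(U;F)\to H^n(F)_x$.

The following statement is the microlocal cut-off lemma. As usual, $\SSi(F)$ is
the microsupport of $F$.

\begin{theorem}[{\cite[Prop.~3.5.3 and~5.2.3]{KS90}}]\label{th:cutoff}
For $F\in\Db(\cor_\V)$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\SSi(F)\subset\V\times\gamma^{\circ a}$,
\item $F\simeq\varphi_\gamma^{-1}G$ for some $G\in\Dp(\cor_{\V_\gamma})$,
\item the morphism $TF\to F$ is an isomorphism.
\end{enumerate}
\end{theorem}

An object satisfying these conditions is a \emph{$\gamma$-sheaf}. The PL
$\gamma$-sheaves form a full triangulated subcategory $\DPLg$ of $\Db(\cor_\V)$.
It contains $\cor_Z$ for every $\gamma$-locally closed convex polyhedron $Z$,
since this sheaf is PL and satisfies~(b).

\subsection{Generation by \texorpdfstring{$\gamma$}{gamma}-closed polyhedra}

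For the remainder of the paper, we assume that
\begin{equation}\label{hyp}
\text{\emph{$\gamma$ is a closed convex polyhedral cone.}}
\end{equation}

\begin{lemma}\label{le:mink}
Let $P$ be a closed convex polyhedron. Then $Q=P+\gamma^a$ is a $\gamma$-closed
convex polyhedron and $T\cor_P\simeq\cor_Q$.
\end{lemma}

\begin{proof}
As a sum of two closed convex polyhedra, $Q$ is a closed convex polyhedron. It is
$\gamma$-closed because $Q+\gamma^a=Q$. The restriction $\cor_Q\to\cor_P$ and the
adjunction give morphisms
\[
T\cor_P\xleftarrow{\ \alpha\ }T\cor_Q\xrightarrow{\ \beta\ }\cor_Q .
\]
We check on stalks, using~\eqref{eq:stalk}, that both are isomorphisms.

\spa
(i) Let $U$ be convex and $\gamma$-open. If $U$ contains a point $p-v$ with
$p\in P$ and $v\in\gamma$, then it contains $p$. So the convex sets
$U\cap P\subset U\cap Q$ are both empty or both non-empty.
By~\eqref{eq:convex}, $\RR\Gamma(U;\cor_Q)\to\RR\Gamma(U;\cor_P)$ is an
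isomorphism. Hence so is $\alpha$.

\spa
(ii) If $x\in Q$, every $U$ in~\eqref{eq:stalk} meets $Q$, and $\beta_x$ is the
identity of $\cor$ by~\eqref{eq:convex}. If $x\notin Q$, then $\V\setminus Q$ is
a $\gamma$-open neighborhood of $x$, and the source and the target of $\beta_x$
are both zero.
\end{proof}

We now obtain~\cite[Th.~3.21]{KS21}, in a slightly stronger form.

\begin{theorem}\label{th:main}
Assume~\eqref{hyp}. The sheaves $\cor_Q$, with $Q$ a $\gamma$-closed convex
polyhedron, generate the triangulated category $\DPLg$. A fortiori, so do the
sheaves $\cor_Z$, with $Z$ a $\gamma$-locally closed convex polyhedron.
\end{theorem}

\begin{proof}
We have seen that all these sheaves belong to $\DPLg$. Conversely, let
$F\in\DPLg$. By Lemma~\ref{le:gen}, there are closed convex polyhedra
$P_1,\dots,P_N$ such that $F\in\langle\cor_{P_1},\dots,\cor_{P_N}\rangle$. Then
Theorem~\ref{th:cutoff}, \eqref{eq:formal} and Lemma~\ref{le:mink} give
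\[
F\simeq TF\in\langle T\cor_{P_1},\dots,T\cor_{P_N}\rangle
=\langle\cor_{P_1+\gamma^a},\dots,\cor_{P_N+\gamma^a}\rangle.\qedhere
\]
\end{proof}

\begin{remark}
Take $\V=\R$, $\gamma=\R_{\leq0}$ and the bar $F=\cor_{[0,1[}$. The triangle
$F\to\cor_{[0,1]}\to\cor_{\{1\}}\xrightarrow{+1}$ builds $F$ from two sheaves
which are not $\gamma$-sheaves. The functor $T$ turns it into the triangle
$F\to\cor_{[0,+\infty[}\to\cor_{[1,+\infty[}\xrightarrow{+1}$.
\end{remark}

\subsection{An application to resolutions}

One may apply $T$ to a complex as well as to a sequence of triangles. This gives
the next result, whose part~(b) is the statement of~\cite[Conj.~3.20]{KS21},
first treated by Miller~\cite{Mi23}.

\begin{corollary}\label{cor:res}
Assume~\eqref{hyp} and let $F\in\DPLg$.
\begin{enumerate}[{\rm(a)}]
\item
The object $F$ is isomorphic to a bounded complex whose terms are finite direct
sums of sheaves $\cor_Q$, with $Q$ a $\gamma$-closed convex polyhedron.
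\item
Suppose that $\gamma\cap\gamma^a=\{0\}$, that $\Int(\gamma)\neq\varnothing$ and
that $\supp(F)$ is compact. Then $F$ is isomorphic to a bounded complex whose
terms are finite direct sums of sheaves $\cor_Z$, with $Z$ a bounded
$\gamma$-locally closed convex polyhedron.
\end{enumerate}
\end{corollary}

Step~(i) below follows a standard argument of Beilinson~\cite{Be78}. The
truncation in step~(iii) is also standard; see for instance~\cite[\S\,2]{Le21}.

\begin{proof}
(i) Choose a family adapted to $F$. Let $\mathscr I$ be the full subcategory of
the category of sheaves on $\V$ formed by the finite direct sums of sheaves
$\cor_{\ol\sigma}$, with $\sigma$ a cell. Let $j\colon\tau\hookrightarrow\V$ be
the embedding of a cell. An open ball meets $\ol\tau$ if and only if it meets
$\tau$, so~\eqref{eq:convex} gives $\cor_{\ol\tau}\simeq\RR j_*j^{-1}\cor_\V$. By
adjunction,
\[
\Hom(\cor_{\ol\sigma},\cor_{\ol\tau}[n])\simeq
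\Hom(j^{-1}\cor_{\ol\sigma},j^{-1}\cor_\V[n]).
\]
The right-hand side is $H^n(\tau;\cor_\tau)$ if $\tau\subset\ol\sigma$. Otherwise
$\tau\cap\ol\sigma=\varnothing$ and it is zero. In both cases it vanishes for
$n\neq0$. By the five lemma and induction on the lengths of complexes, the
functor from the homotopy category $\mathrm{K}^{\mathrm{b}}(\mathscr I)$ to
$\Db(\cor_\V)$ is therefore fully faithful. Its essential image is then
triangulated, and so contains $F$ by Lemma~\ref{le:gen}. Thus
$F\simeq I^\bullet$ for a bounded complex $I^\bullet$ of objects of $\mathscr I$.

\spa
(ii) The functor $\varphi_\gamma^{-1}$ preserves stalks, so Lemma~\ref{le:mink}
shows that the objects of $\mathscr I$ are acyclic for $\varphi_{\gamma*}$. Hence
$F\simeq TF$ is represented by
$J^\bullet=\varphi_\gamma^{-1}\varphi_{\gamma*}I^\bullet$. By the same lemma,
each $J^n$ is a finite direct sum of sheaves $\cor_{\ol\sigma+\gamma^a}$. This
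proves~(a).

\spa
(iii) Under the hypotheses of~(b), pick $v\in\Int(\gamma)$ and set
$W=(-v+\Int(\gamma))\cap(v+\gamma^a)$. This is a $\gamma$-locally closed convex
polyhedron and a neighborhood of $0$. It is bounded since
$\gamma\cap\gamma^a=\{0\}$. After replacing $v$ with a large multiple, we have
$\supp(F)\subset\Int(W)$. Then $F\simeq F_W\simeq J^\bullet\otimes\cor_W$, and
(b) follows from $\cor_Q\otimes\cor_W\simeq\cor_{Q\cap W}$.
\end{proof}

\begin{thebibliography}{FLTZ11}

\bibitem[Be78]{Be78}
A.~Beilinson, \emph{Coherent sheaves on $\mathbb{P}^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[FLTZ11]{FLTZ11}
B.~Fang, C.-C.~M.~Liu, D.~Treumann and E.~Zaslow, \emph{A categorification of
Morelli's theorem}, Invent. Math. \textbf{186} (2011), 79--114, arXiv:1007.0053.

\bibitem[Gu23]{Gu23}
S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles},
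Ast\'erisque \textbf{440} (2023), arXiv:1905.07341.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren der
mathematischen Wissenschaften \textbf{292}, Springer, 1990.

\bibitem[KS18]{KS18}
M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal sheaf
theory}, J. Appl. Comput. Topol. \textbf{2} (2018), 83--113, arXiv:1705.00955.

\bibitem[KS21]{KS21}
M.~Kashiwara and P.~Schapira, \emph{Piecewise linear sheaves}, Int. Math. Res.
Not. (2021), arXiv:1805.00349.

\bibitem[Le21]{Le21}
V.~Lebovici, \emph{Hybrid transforms of constructible functions},
arXiv:2111.07829.

\bibitem[Mi20]{Mi20}
E.~Miller, \emph{Homological algebra of modules over posets}, arXiv:2008.00063.

\bibitem[Mi23]{Mi23}
E.~Miller, \emph{Stratifications of real vector spaces from constructible sheaves
with conical microsupport}, J. Appl. Comput. Topol. \textbf{7} (2023),
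arXiv:2008.00091.

\bibitem[Ro70]{Ro70}
R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[Sc23]{Sc23}
P.~Schapira, \emph{Constructible sheaves and functions up to infinity}, J. Appl.
Comput. Topol. (2023), arXiv:2012.09652.

\end{thebibliography}

\end{document}
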